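\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\bar\rho}
\newcommand{\ee}{\mathfrak e}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Div}{\operatorname{Div}}

\begin{document}

\title[Large-data stability of diffusion waves]{The sharp threshold for large-data stability of diffusion waves in a hyperbolic-parabolic model for vasculogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

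\begin{abstract}
Liu, Peng and Wang proved that small smooth perturbations of a linearly stable constant state of the vasculogenesis model in $\R^3$ approach linear diffusion waves. We treat finite-energy weak solutions, which may be large and may contain shocks and vacuum. The constant state attracts all of them if and only if a Maxwell condition holds. When it fails, we decide which solutions are attracted below the energy of the ground state, and this level is sharp. Every attracted solution with integrable data approaches the diffusion wave at the rates known for small smooth solutions, up to a remainder that decays faster than any power of time. We also identify the leading term of the error.
\end{abstract}

\maketitle

\section{Introduction}

Following Gamba et al.\ \cite{Gamba}, the formation of a capillary network by endothelial cells is described by the system
\begin{equation}\label{sys}
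\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)=\mu\rho\nabla\phi-\alpha\rho u,\\
&\partial_t\phi=D\Delta\phi+a\rho-b\phi,
\end{aligned}\right.\qquad x\in\R^3,\ t>0.
\end{equation}
The cells have density $\rho\ge0$, velocity $u$ and pressure $P(\rho)$. They secrete an attractant of concentration $\phi$. The constants $\mu,\alpha,D,a,b$ are positive. We consider perturbations of a constant state $[\br,0,\bar\phi]$, where $\br>0$ and $\bar\phi=a\br/b$, under the linear stability condition
\begin{equation}\label{stab}
\sigma:=\frac{bP'(\br)-a\mu\br}{b\alpha}>0 .
\end{equation}
Let $\Gamma(t,x)=(4\pi\sigma t)^{-3/2}e^{-|x|^2/(4\sigma t)}$. The associated linear diffusion wave is
\[
\tilde\rho=\Gamma(t)*(\rho_0-\br),\qquad \tilde u=-\frac{\sigma}{\br}\nabla\tilde\rho,\qquad \tilde\phi=\frac ab\tilde\rho .
\]

Global smooth solutions were first obtained by Di Russo and Sepe \cite{DS} for small $\br$. Liu, Peng and Wang \cite{LPW} obtained them under \eqref{stab} for small $H^3$ perturbations (with $\nabla\phi_0$ also small in $H^3$). For perturbations that are moreover small in $H^4\cap L^1$, they proved for $2\le q\le\infty$ that
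\begin{equation}\label{old}
\begin{aligned}
\|[\rho-\br,\phi-\bar\phi]\|_{L^q}+t^{\frac12}\|u\|_{L^q}&=O(t^{-\frac32+\frac3{2q}}),\\
\|[\rho-\br-\tilde\rho,\phi-\bar\phi-\tilde\phi]\|_{L^q}+t^{\frac12}\|u-\tilde u\|_{L^q}&=O(t^{-2+\frac3{2q}}).
\end{aligned}
\end{equation}
Chen, Wang and Wu \cite{CWW} found the decay rates of the derivatives of small $H^3$ solutions, and proved instability when $\sigma<0$. Crin-Barat, He and Shou \cite{CHS} constructed global solutions for small data in critical Besov spaces, and proved decay without smallness of the additional low-frequency norm. Weak nonlinear diffusion waves on the line were treated in \cite{LPW2}. In all these results the perturbation is small in a norm that controls its Lipschitz norm. For the damped Euler equations, which have no attractive force, the asymptotics of weak solutions have been studied, for instance, in \cite{HMP,ES}.

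We ask which solutions of \eqref{sys} approach the diffusion wave when no smallness or smoothness is assumed. Attraction makes the bulk energy non-convex in general, so the answer depends on the whole pressure law. We assume that, for some $\gamma\ge2$,
\begin{equation}\label{P}
P\in C([0,\infty))\cap C^\infty((0,\infty)),\quad P(0)=0,\quad P'>0,\quad P'(\rho)\sim\rho^{\gamma-1}\ \text{ for }\rho\ge1 .
\end{equation}
Put
\[
H(\rho|r)=\int_r^\rho(\rho-s)\frac{P'(s)}s\,ds,\qquad W(\rho)=H(\rho|\br)-\frac{a\mu}{2b}(\rho-\br)^2 .
\]
Condition \eqref{stab} says that $\br$ is a nondegenerate local minimum of $W$. The \emph{Maxwell condition} says that it is a global minimum:
\begin{equation}\label{max}
W(\rho)\ge0\quad\text{for all }\rho\ge0 .
\end{equation}

Multiply $t,x,\rho,u,\phi,P,\alpha$ by $b$, $\sqrt{b/D}$, $a\mu/(b^2D)$, $1/\sqrt{bD}$, $\mu/(bD)$, $a\mu/(b^3D^2)$, $1/b$, respectively. This preserves \eqref{stab}, \eqref{P} and \eqref{max}, and reduces the problem to
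\[
a=b=D=\mu=1,
\]
which we assume from now on. Write $n=\rho-\br$, $m=\rho u$, $\psi=\phi-\br$ and $U=[n,m,\psi]$. The energy and its dissipation are
\[
E=\int_{\R^3}\Big(\tfrac12\rho|u|^2+H(\rho|\br)-n\psi+\tfrac12\psi^2+\tfrac12|\nabla\psi|^2\Big)dx,\qquad
\cD=\int_{\R^3}\big(\alpha\rho|u|^2+\psi_t^2\big)dx .
\]
We measure the distance to the constant state by
\[
Y(t)=\int_{\R^3}\ee\,dx,\qquad \ee=n^2+|n|^\gamma+\rho|u|^2+\psi^2+|\nabla\psi|^2 .
\]

\begin{definition}
A \emph{finite-energy weak solution} is a distributional solution of \eqref{sys} with $\rho\ge0$ and the following properties. The function $Y$ is locally bounded on $[0,\infty)$. The functions $n,m$ are continuous on $[0,\infty)$ with values in distributions, $\psi\in C([0,\infty);H^1)$, and $\psi_t\in L^2_{\rm loc}([0,\infty);L^2)$. Finally, for $s=0$ and almost every $s>0$,
\begin{equation}\label{EI}
E(t)+\int_s^t\cD\,d\tau\le E(s)\qquad\text{for all }t\ge s .
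\end{equation}
\end{definition}

To define the threshold, let
\begin{equation}\label{G}
G(s)=\max_{\rho\ge0}\big\{s(\rho-\br)-H(\rho|\br)\big\}-\tfrac12s^2 .
\end{equation}
Let $\Lambda$ be the least nonnegative constant such that $\int G(V)\,dx\le\Lambda\|\nabla V\|_{L^2}^6$ for all $V\in H^1(\R^3)$. We shall see that it is finite. Set
\[
E_*=\tfrac13(6\Lambda)^{-1/2}\in(0,\infty].
\]

\begin{theorem}\label{T1}
Assume \eqref{stab} and \eqref{P}.
\begin{enumerate}
\item[(i)] If \eqref{max} holds, then $E_*=\infty$, and every finite-energy weak solution satisfies $Y(t)\to0$ as $t\to\infty$.
\item[(ii)] If \eqref{max} fails, then $E_*<\infty$. A finite-energy weak solution with $E(0)<E_*$ satisfies $Y(t)\to0$ if and only if $\|\nabla\psi_0\|_{L^2}^2\le3E_*$. Moreover, there is a nonconstant radial steady state with $E=E_*$ and $\|\nabla\psi\|_{L^2}^2=3E_*$.
\end{enumerate}
\end{theorem}

Thus \eqref{max} is necessary and sufficient for global attraction, and $E(0)<E_*$ cannot be relaxed to $E(0)\le E_*$. The second theorem describes the attracted solutions.

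\begin{theorem}\label{T2}
Assume \eqref{stab} and \eqref{P}. Consider a finite-energy weak solution with $Y(t)\to0$ and $U_0\in L^1$. Then
\[
\mathbf p=\frac1\alpha\Big(\int_{\R^3}m_0\,dx+\int_0^\infty\!\!\int_{\R^3}n\nabla\psi\,dx\,dt\Big)
\]
is well defined. Put $\rho^*=\tilde\rho-\mathbf p\cdot\nabla\Gamma$ and $u^*=-(\sigma/\br)\nabla\rho^*$. There are functions $r,v$, defined for large $t$ and smooth in $x$, such that as $t\to\infty$
\begin{equation}\label{rough}
\|\rho-r\|_{L^2\cap L^\gamma}+\|\sqrt\rho\,(u-v)\|_{L^2}=O(t^{-N})\qquad\text{for every }N,
\end{equation}
and, for $2\le q\le\infty$,
\begin{equation}\label{smooth}
\|[r-\br-\rho^*,\ \phi-\bar\phi-\rho^*]\|_{L^q}+t^{\frac12}\|v-u^*\|_{L^q}=o(t^{-2+\frac3{2q}}).
\end{equation}
If some spatial H\"older seminorm of $[\rho,u](t)$ is finite and at most polynomially growing for large $t$, then \eqref{smooth} holds with $[\rho,u]$ in place of $[r,v]$.
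\end{theorem}

\begin{remark}
All rates in \eqref{old} follow from \eqref{smooth} for $[r,v,\phi]$. By \eqref{rough}, they hold for the weak solution itself when $q=2$, with the weight $\sqrt\rho$ on the velocity. Also
\[
t^{5/4}\|\rho-\br-\tilde\rho\|_{L^2}\to\|\mathbf p\cdot\nabla\Gamma(1)\|_{L^2},
\]
so this rate is exact precisely when $\mathbf p\ne0$.

The small $H^3$ solutions of \cite{LPW} stay near $\br$. We may therefore alter $P$ elsewhere, and add a constant, so that \eqref{P} holds. Theorems \ref{T1} and \ref{T2} then give \eqref{old} for these solutions, for any pressure satisfying \eqref{stab}, with no $H^4$ assumption and no smallness in $L^1$.
\end{remark}

\begin{remark}
Let $P=K\rho^\gamma$, and return to the original parameters. If $\gamma=2$, which is the model case in \cite{LPW}, then \eqref{stab} implies \eqref{max}, so no restriction on the size of the data remains. If $\gamma>2$, then $W$ is first concave and then convex. Condition \eqref{stab} reads $\gamma bP(\br)>a\mu\br^2$, while \eqref{max} reduces to $W(0)\ge0$, that is, $2bP(\br)\ge a\mu\br^2$. Between these two bounds the constant state is only metastable.
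\end{remark}

\begin{remark}
The theorems apply to every finite-energy weak solution. We do not claim existence or uniqueness of such solutions for general data, and the constants in Theorem \ref{T2} depend on the solution. The restriction $\gamma\ge2$ puts $\rho-\br$ in $L^2$. It is necessary for \eqref{max}.
\end{remark}

The proof has two main difficulties. The first is that the energy controls the pressure and the convection only in $L^1$, so the usual estimate of the density by the dissipation is unavailable. We recover it by combining a weak-type estimate with a compactness lemma derived from the compensated integrability of Serre \cite{Serre} and De Rosa and Tione \cite{DT}. Compactness is made quantitative by a covering argument in the spirit of Caffarelli and Peral \cite{CP}. The second difficulty is that steady states with vacuum need not solve a scalar field equation, because each component of $\{\rho>0\}$ has its own chemical potential. We exclude them below the threshold by reflection and an obstacle problem.

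We also use the potential well of Payne and Sattinger \cite{PS}, and the relative energy method \cite{Daf,LT}, applied here between a solution and its own low-frequency part. Controlling low frequencies by the energy alone goes back to Schonbek \cite{Sch}.

Section \ref{S2} treats the energy and the steady states. Sections \ref{S3} and \ref{S4} treat the low and the high frequencies. The theorems are proved in Section \ref{S5}.

\section{Energy and steady states}\label{S2}

\noindent{\bf Notation.} We write $\|\cdot\|$ for the $L^2(\R^3)$ norm. The letters $C,c$ denote positive constants, and $A\sim B$ means $cA\le B\le CA$. Integrals without a domain are over the whole space. We put
\[
\Phi(s)=s^2+|s|^\gamma,\qquad P(\rho|r)=P(\rho)-P(r)-P'(r)(\rho-r),\qquad h(\rho)=\int_{\br}^\rho\frac{P'(s)}s\,ds .
\]
Conditions \eqref{stab} and \eqref{P} are always in force. In the normalized variables, \eqref{stab} reads $P'(\br)>\br$.

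\subsection{Coercivity}
By \eqref{P}, uniformly for $\rho\ge0$ and $\br/2\le r\le2\br$,
\begin{equation}\label{HP}
H(\rho|r)\sim\Phi(\rho-r),\qquad |P(\rho|r)|\le C\Phi(\rho-r).
\end{equation}
Choose $\delta_0\in(0,\br/2)$ such that $P'(s)/s\ge1+\delta_0$ for $|s-\br|\le2\delta_0$. Then, for $|r-\br|\le\delta_0$, $\rho\ge0$ and $s\in\R$,
\begin{equation}\label{coer}
H(\rho|r)-(\rho-r)s+\tfrac12s^2\ge c\big(\Phi(\rho-r)+s^2\big)-Cs^6 .
\end{equation}
Indeed, for $|\rho-r|\le\delta_0$ the left side dominates a positive definite quadratic form. Otherwise $\Phi(\rho-r)\ge\delta_0^2$, and Young's inequality gives $|(\rho-r)s|\le\eps\Phi(\rho-r)+C_\eps s^6$. By Sobolev's inequality,
\begin{equation}\label{EY}
cY-C\|\nabla\psi\|^6\le E\le CY .
\end{equation}

Let $s_0=h(0+)\in[-\infty,0)$. The maximum in \eqref{G} is attained at $\rho=f(s)$, where $f=h^{-1}$ on $(s_0,\infty)$ and $f=0$ on $(-\infty,s_0]$. The function $f$ is continuous and nondecreasing, and
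\begin{equation}\label{g}
g(s):=G'(s)=f(s)-\br-s,\qquad |g(s)|\le C|s|,\qquad G(s)\le-cs^2+Cs^6 .
\end{equation}
The last bound follows from \eqref{coer}, and it shows that $\Lambda<\infty$. Maximizing first in $s$ in \eqref{G} gives $\sup G=-\inf W$. If $G(s)>0$ for some $s$, a function equal to $s$ on a large ball shows that $\Lambda>0$. Hence \eqref{max} is equivalent to $E_*=\infty$.

Define $J(V)=\int\big(\frac12|\nabla V|^2-G(V)\big)dx$. Then
\begin{equation}\label{well}
E\ge J(\psi),\qquad J(V)\ge\tfrac12\|\nabla V\|^2-\Lambda\|\nabla V\|^6 .
\end{equation}
If $\Lambda>0$, the function $y/2-\Lambda y^3$ attains its maximum $E_*$ at $y=3E_*$, and it is nonnegative on $[0,3\sqrt3E_*]$.

\begin{lemma}\label{lsc}
If $V_j\rightharpoonup V$ in $H^1$ and $\|\nabla V_j\|^2\le3E_*$, then $J(V)\le\liminf J(V_j)$.
\end{lemma}

\begin{proof}
We use the splitting of Brezis and Lieb \cite{BrL}. By \eqref{g}, $|G(s+s')-G(s)-G(s')|\le C|s||s'|$. Also $\int|V_j-V||V|\,dx\to0$ by Rellich's theorem. Thus $J(V_j)=J(V)+J(V_j-V)+o(1)$. Since $\limsup\|\nabla(V_j-V)\|^2\le3E_*$, \eqref{well} gives $J(V_j-V)\ge0$ for large $j$.
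\end{proof}

\subsection{The ground state}
A \emph{steady state} is a pair $[\rho,\psi]$ with $\rho\ge0$, $n\in L^2\cap L^\gamma$, $\psi\in H^1$ and
\begin{equation}\label{steady}
\nabla P(\rho)=\rho\nabla\psi,\qquad-\Delta\psi+\psi=n .
\end{equation}
Together with $u=0$, it is a finite-energy weak solution.

\begin{lemma}\label{ground}
If $E_*<\infty$, there is a radial steady state with $E=E_*$ and $\|\nabla\psi\|^2=3E_*$.
\end{lemma}

\begin{proof}
The argument is that of Berestycki and Lions \cite{BL}. Take a maximizing sequence $V_j$ for the dilation invariant quotient $\int G(V)\,dx/\|\nabla V\|^6$. Passing to the positive or negative part, symmetrizing and dilating, we may assume that $V_j$ is radial and $\|\nabla V_j\|^2=3E_*$. By \eqref{g} the sequence is bounded in $H^1$, and $\max\{G(s),0\}\le Cs^4$. The embedding $H^1_{\rm rad}\subset L^4$ is compact \cite{Strauss}. With Fatou's lemma, this gives a weak limit $Q$ such that $\int G(Q)\,dx\ge\Lambda(3E_*)^3$ and $\|\nabla Q\|^2\le3E_*$.

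By the definition of $\Lambda$, both inequalities are equalities, and $Q$ minimizes $\Lambda\|\nabla V\|^6-\int G(V)\,dx$. As $6\Lambda(3E_*)^2=1$, we get $-\Delta Q=g(Q)$. So $Q$ is bounded and $C^1$. Since $(P\circ f)'=f$, the pair $[f(Q),Q]$ is a steady state. Its energy is $J(Q)=E_*$.
\end{proof}

\subsection{Steady states below the threshold}
We use two classical tools. The first is Pohozaev's identity \cite[Proposition 1]{BL}. Suppose that $g(s_1)=0$, $-\Delta V=g(V)$, $V\in L^\infty_{\rm loc}$, $\nabla V\in L^2$ and $G(V)-G(s_1)\in L^1$. Then
\begin{equation}\label{poh}
\|\nabla V\|^2=6\int\big(G(V)-G(s_1)\big)dx .
\end{equation}
Taking $s_1=0$ and using the definition of $\Lambda$, we obtain
\begin{equation}\label{poh2}
-\Delta V=g(V),\quad 0\ne V\in H^1\quad\Longrightarrow\quad\|\nabla V\|^2\ge3E_* .
\end{equation}
The second tool is the variational Perron method \cite[Section I.2]{Struwe}. Write $B(V,\varphi)=\int(\nabla V\cdot\nabla\varphi-g(V)\varphi)\,dx$.

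\begin{lemma}\label{perron}
Let $V\le\bar V$ belong to $H^1_{\rm loc}$, with $-\Delta\bar V\ge g(\bar V)$. Suppose that $B(V,\varphi)\ge0$ for every compactly supported $\varphi\in H^1$ with $V+\varphi\le\bar V$. Then $-\Delta V=g(V)$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty$ and $z_\eps=(V+\eps\varphi-\bar V)_+\le\eps|\varphi|$. Testing with $\eps\varphi-z_\eps$ gives
\begin{align*}
\eps B(V,\varphi)&\ge B(V,z_\eps)-B(\bar V,z_\eps)\\
&\ge-\eps\int_{\{0<\bar V-V<\eps\varphi\}}\big(|\nabla(V-\bar V)||\nabla\varphi|+|g(V)-g(\bar V)||\varphi|\big)dx=o(\eps).
\end{align*}
Hence $B(V,\varphi)\ge0$, and the same holds for $-\varphi$.
\end{proof}

\begin{proposition}\label{liouville}
The only steady state with $\|\nabla\psi\|^2\le3E_*$ and $J(\psi)<E_*$ is $[\br,0]$.
\end{proposition}

\begin{proof}
{\bf Step 1. Structure.} By \eqref{steady}, $\psi\in H^2$, so $P(\rho)\in W^{1,3/2}_{\rm loc}\subset L^3_{\rm loc}$. This gives successively $\rho\in L^6_{\rm loc}$, $\psi\in W^{2,6}_{\rm loc}$ and $P(\rho)\in W^{1,6}_{\rm loc}$, uniformly on unit balls. Therefore $\rho$ and $\psi$ are uniformly continuous, $n$ and $\psi$ vanish at infinity, and $\psi,P(\rho)\in C^1$. Since $(1-\Delta)^{-1}$ is convolution with a probability density, $\psi\ge-\br$.

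The function $h(\rho)-\psi$ is locally constant on $\{\rho>0\}$. On the unbounded component $\Omega$ of this set it vanishes, so that $\rho=f(\psi)$ and $\psi>s_0$ in $\Omega$.

If $\Omega=\R^3$, then $-\Delta\psi=g(\psi)$. By \eqref{poh2}, either $\psi=0$ or $\|\nabla\psi\|^2=3E_*$. The latter would give $J(\psi)\ge E_*$. So $\psi=0$ and $\rho=\br$.

It remains to exclude $\Omega\ne\R^3$. In that case $s_0$ is finite, $\psi=s_0$ on $\partial\Omega$, and $d:=\br+s_0\ge0$.

\smallskip
{\bf Step 2. A supersolution.} The set $\omega=\{\psi>s_0\}\setminus\Omega$ is open and bounded, and $\psi=s_0$ on its boundary. Put
\[
z=(\psi-s_0)\one_\omega,\qquad\tilde\psi=\psi-z .
\]
Approximating the positive part by smooth convex functions vanishing near $(-\infty,0]$ gives $\Delta z\ge\one_\omega\Delta\psi$. Outside $\omega$ we have $\rho\ge f(\psi)$, so $-\Delta\psi\ge g(\psi)$ there. In $\omega$ we have $g(\tilde\psi)=g(s_0)=-d\le0$. Hence
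\[
-\Delta\tilde\psi\ge g(\tilde\psi)\ \text{ in }\R^3,\qquad\tilde\psi=s_0\ \text{ on }\partial\Omega .
\]
On $(-\infty,s_0]$, the graph of $G$ is a concave parabola with vertex at $-\br$. We distinguish two cases, according to where $G$ attains its maximum over $(-\infty,0]$.

\smallskip
{\bf Step 3. The maximum is attained at some $s_1\in(s_0,0]$.} Then $g(s_1)=0$, and Kato's inequality shows that $\bar V=\min\{\tilde\psi,s_1\}$ is a supersolution. Minimize
\[
\int\big(\tfrac12|\nabla V|^2+G(s_1)-G(V)\big)dx\quad\text{over}\quad V\le\bar V,\ \ V-s_1\in L^6,\ \ \nabla V\in L^2 .
\]
The integrand is nonnegative, and the integral is finite at $\bar V$. So a minimizer $V$ exists by Fatou's lemma. By Lemma \ref{perron} it solves $-\Delta V=g(V)$, and then \eqref{poh} gives $V\equiv s_1$. This contradicts $V\le\tilde\psi<s_1$ near $\partial\Omega$.

\smallskip
{\bf Step 4. The maximum is attained only at $-\br$.} Then $G(-\br)>0$, so $E_*<\infty$. We claim that
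\begin{equation}\label{refl}
G(s_0-\min\{\tau,d\})\ge G(s_0+\tau)\qquad\text{for }0\le\tau\le-s_0 .
\end{equation}
For $\tau\ge d$ this is the maximality of $G(-\br)$. For $\tau\le\min\{d,-s_0\}$ consider
\[
G(s_0+\tau)-G(s_0-\tau)=\int_0^\tau f(s_0+s)\,ds-2d\tau .
\]
This function is convex and vanishes at $0$. If $d\le-s_0$, it is nonpositive at $\tau=d$ by the case just treated. If $d>-s_0$, then $f(s_0+s)\le\br<2d$ in the integral. This proves \eqref{refl}.

Let $\psi^-=\min\{\psi,0\}$. By \eqref{well}, $J(\psi-\psi^-)\ge0$, so $J(\psi^-)\le J(\psi)$. We reflect $\psi^-$ about the level $s_0$ in $\omega$, by setting
\[
V_0=\psi^-\ \text{ outside }\omega,\qquad V_0=s_0-\min\{\psi^--s_0,\,d\}\ \text{ in }\omega .
\]
Then $V_0\in H^1$, $V_0\le\tilde\psi$ and $|\nabla V_0|\le|\nabla\psi^-|$. By \eqref{refl}, $J(V_0)\le J(\psi^-)<E_*$.

Now minimize $J$ over $\{V\in H^1:V\le\tilde\psi,\ \|\nabla V\|^2\le3E_*\}$. Minimizing sequences are bounded in $H^1$ by \eqref{g}, so Lemma \ref{lsc} provides a minimizer $V$. Since $J(V)\le J(V_0)<E_*$, \eqref{well} shows that $\|\nabla V\|^2<3E_*$. Thus the gradient constraint is inactive, and Lemma \ref{perron} gives $-\Delta V=g(V)$. But $V<0$ near $\partial\Omega$, which contradicts \eqref{poh2}.
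\end{proof}

\section{Spectral analysis of the low frequencies}\label{S3}

In terms of $U$, system \eqref{sys} reads
\begin{equation}\label{lin}
\left\{\begin{aligned}
&n_t+\dv m=0,\\
&m_t+\alpha m+P'(\br)\nabla n-\br\nabla\psi=\cN(U):=-\dv\Big(\frac{m\otimes m}\rho+P(\rho|\br)I\Big)+n\nabla\psi,\\
&\psi_t-\Delta\psi+\psi-n=0 .
\end{aligned}\right.
\end{equation}
Let $\hat\cN(t,\xi)$ be the Fourier transform of $\cN(U(t))$. It is continuous in $\xi$, and by \eqref{HP}
\begin{equation}\label{NY}
|\hat\cN(t,\xi)|\le CY(t)\qquad\text{for }|\xi|\le1 .
\end{equation}
Since $\sqrt\rho\in L^\infty+L^2$, we have $m\in L^2+L^1$. So $\hat U(t)$ is locally square integrable, and Duhamel's formula applies on bounded sets of frequencies.

\begin{lemma}\label{spec}
There is $\kappa_0\in(0,1]$ such that, for $|\xi|\le\kappa_0$,
\[
\hat U(t,\xi)=\theta(t,\xi)\big[1,\ -i\sigma\xi+O(|\xi|^3),\ 1+O(|\xi|^2)\big]+\mathbf d(t,\xi),
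\]
where
\begin{align*}
\theta&=e^{\lambda t}\Big(\hat n_0-\frac{i\xi}\alpha\cdot\hat m_0+O(|\xi|^2)|\hat U_0|\Big)+\int_0^te^{\lambda(t-s)}\Big(-\frac{i\xi}\alpha+O(|\xi|^3)\Big)\cdot\hat\cN(s,\xi)\,ds,\\
|\mathbf d|&\le Ce^{-ct}|\hat U_0|+C\int_0^te^{-c(t-s)}|\hat\cN(s,\xi)|\,ds .
\end{align*}
Here $\lambda=-\sigma|\xi|^2+O(|\xi|^4)$ and $\operatorname{Re}\lambda\le-\sigma|\xi|^2/2$.
\end{lemma}

\begin{proof}
This is the expansion of \cite[Section 3]{LPW}, written for the momentum. At $\xi=0$ the symbol of the linear part of \eqref{lin} has the simple eigenvalue $0$. Its other eigenvalues are $-\alpha$ and $-1$. For small $\xi$ there is therefore a simple eigenvalue $\lambda(\xi)$ near $0$. On the complementary spectral subspace the semigroup is $O(e^{-ct})$, as one sees from a contour integral.

The right eigenvector $[1,\mathbf m,\beta_1]$ satisfies
\[
\beta_1=\frac1{1+|\xi|^2+\lambda},\qquad\mathbf m=-i\xi\,\frac{P'(\br)-\br\beta_1}{\alpha+\lambda},\qquad\lambda=-i\xi\cdot\mathbf m .
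\]
These relations give the expansions of $\lambda$, $\mathbf m$ and $\beta_1$. The left eigenvector $[l_1,l_2,l_3]$ satisfies $l_2=-i\xi l_1/(\alpha+\lambda)$ and $l_3=i\br\beta_1\xi\cdot l_2$. Normalizing the product of the two eigenvectors to be $1$ gives $l_1=1+O(|\xi|^2)$. Now apply Duhamel's formula.
\end{proof}

In particular, for $|\xi|\le\kappa_0$,
\begin{equation}\label{duh}
|\hat U(t,\xi)|\le Ce^{-c|\xi|^2t}|\hat U_0(\xi)|+C\int_0^t\big(|\xi|e^{-c|\xi|^2(t-s)}+e^{-c(t-s)}\big)|\hat\cN(s,\xi)|\,ds .
\end{equation}

\section{Decay property of the high frequencies}\label{S4}

\subsection{Preparations}
Throughout this section we consider a finite-energy weak solution such that
\begin{equation}\label{van}
\sup_{t\ge0}Y(t)<\infty,\qquad\lim_{t\to\infty}\ \sup_{x_0\in\R^3}\int_t^{t+1}\!\!\int_{B(x_0,1)}\ee\,dx\,ds=0 .
\end{equation}
Fix a radial $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1/2)$. For $0<\kappa\le\kappa_0$ let $S$ be the Fourier multiplier with symbol $\chi(\xi/\kappa)$, and put
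\[
U^\flat=SU,\qquad U^\sharp=U-U^\flat,\qquad L_j(t)=\|\nabla^jU^\flat(t)\| .
\]
Note that $L_{j+1}\le L_j$ and $\|U^\flat\|_{L^\infty}\le CL_0$. Unless stated otherwise, constants may depend on $\kappa$ and on $\sup Y$.

By \eqref{lin}, $U^\flat$ is bounded and Lipschitz in time with values in every $H^j$. Since $|U|\le C(\ee^{1/2}+\ee)$, \eqref{van} gives $\sup_x\int_t^{t+1}|\nabla^jU^\flat(s,x)|\,ds\to0$. Hence $\|\nabla^jU^\flat(t)\|_{L^\infty}\to0$. For large $t$ we can therefore define
\[
r=\br+n^\flat,\qquad v=m^\flat/r,\qquad w=\rho(u-v),\qquad k=\rho|u-v|^2,
\]
and we have $\beta(t):=\|[U^\flat,v](t)\|_{W^{1,\infty}}\to0$. Put
\[
\ee^\sharp=\Phi(n^\sharp)+k+|\psi^\sharp|^2+|\nabla\psi^\sharp|^2,\qquad X=\int\ee^\sharp dx,\qquad\cD^\sharp=\int\big(\alpha k+|\psi_t^\sharp|^2\big)dx .
\]
For large $t$,
\begin{equation}\label{comp}
\ee^\sharp\le C(\ee+\beta^2),\qquad Y\le C(X+L_0^2),\qquad X+L_0^2\le CY,\qquad\cD^\sharp\le C\cD .
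\end{equation}
To check these, use $\rho\le C(1+\Phi(n^\sharp))$, the bound $\int\rho|\varphi|^2dx\le C\|\varphi\|_{H^2}^2$, and $\|m^\flat\|_{H^2}\le C\|\sqrt\rho u\|$. The constant in the second inequality is independent of $\kappa$.

Expanding $m=w+\rho v$ gives $\cN(U)-\cN(U^\flat)=-\dv\mathbb F+F$, where
\begin{equation}\label{FF}
\begin{aligned}
\mathbb F&=\frac{w\otimes w}\rho+P(\rho|r)I+w\otimes v+v\otimes w+n^\sharp v\otimes v+(P'(r)-P'(\br))n^\sharp I,\\
F&=n^\sharp\nabla\psi^\sharp+n^\flat\nabla\psi^\sharp+n^\sharp\nabla\psi^\flat .
\end{aligned}
\end{equation}
Thus
\begin{equation}\label{F1}
\|\mathbb F\|_{L^1}+\|F\|_{L^1}\le C(X+L_0X^{1/2}).
\end{equation}
Finally, let $Z(t)=\|(1-S)\cN(U^\flat)\|_{H^2}$. The expression $\cN(U^\flat)$ is at least quadratic in $U^\flat$ and contains one derivative. Also $Z\le C_j\|\nabla^{j+2}\cN(U^\flat)\|$. Moser's product and composition estimates therefore give, for all $j\ge0$ and large $t$,
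\begin{equation}\label{moser}
Z\le C_j\|U^\flat\|_{L^\infty}L_j,\qquad\|\nabla^j\cN(U^\flat)\|_{L^1}\le C_jL_0L_{j+1}.
\end{equation}

\subsection{Compactness of the density}
We use two published results. They concern symmetric positive semidefinite $4\times4$ matrix fields in $L^1(\R^4)$, supported in a fixed compact set, whose row-wise divergence lies in $L^1$.
\begin{enumerate}
\item[(a)] (Serre \cite{Serre}.) $\int(\det A)^{1/3}\le C\|\Div A\|_{L^1}^{4/3}$.
\item[(b)] (De Rosa and Tione \cite[Theorem 1.3]{DT}.) Suppose that $A_j\rightharpoonup A$ weakly in $L^1$, that $\Div A_j$ is bounded in $L^1$, and that $(\det A_j)^{1/3}$ converges weakly-$*$ to a measure. Then the density of the absolutely continuous part of this measure is at most $(\det A)^{1/3}$.
\end{enumerate}
Statement (b) is proved on a torus, which covers compactly supported fields. The following lemma does not use \eqref{van}.

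\begin{lemma}\label{compact}
Let $O\subset\R^{1+3}$ be open and bounded. Suppose that $\rho_j\ge0$ and that, in $O$,
\[
\partial_t\rho_j+\dv(\rho_ju_j)=0,\qquad\partial_t(\rho_ju_j)+\dv(\rho_ju_j\otimes u_j)+\nabla P(\rho_j)=F_j .
\]
If $\rho_j^\gamma$ and $F_j$ are bounded in $L^1(O)$ and $\rho_j|u_j|^2\to0$ in $L^1(O)$, then a subsequence of $\rho_j$ converges strongly in $L^\gamma_{\rm loc}(O)$.
\end{lemma}

\begin{proof}
For an integer $N\ge0$, consider the positive semidefinite tensor
\[
A_j=\begin{pmatrix}\rho_j+N&\rho_ju_j^T\\ \rho_ju_j&\rho_ju_j\otimes u_j+P(\rho_j)I\end{pmatrix}.
\]
It satisfies $\Div_{t,x}A_j=(0,F_j)$ and $\det A_j\ge(\rho_j+N)P(\rho_j)^3$. Apply (a) to $\zeta A_j$, with $0\le\zeta\in C_c^\infty(O)$. We find that $\rho_j^{1/3}P(\rho_j)$ is bounded in $L^1_{\rm loc}$. Hence $\rho_j^\gamma$ is locally equi-integrable.

Pass to a subsequence generating a Young measure $\nu$, and write $\langle\cdot\rangle$ for integration against $\nu$ in the variable $s$. Then $A_j\rightharpoonup\operatorname{diag}(\langle s\rangle+N,\langle P\rangle I)$ weakly in $L^1_{\rm loc}$. Applying (b) to $\zeta A_j$ gives, almost everywhere and for all $N$,
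\[
\big\langle(s+N)^{1/3}P(s)\big\rangle\le(\langle s\rangle+N)^{1/3}\langle P\rangle .
\]
Subtract $N^{1/3}\langle P\rangle$, multiply by $3N^{2/3}$, and let $N\to\infty$. Fatou's lemma yields $\langle sP(s)\rangle\le\langle s\rangle\langle P\rangle$, that is,
\[
\iint(s-s')(P(s)-P(s'))\,d\nu(s)\,d\nu(s')\le0 .
\]
Since $P$ is strictly increasing, $\nu$ is a Dirac mass almost everywhere. Equi-integrability now gives the strong convergence.
\end{proof}

\subsection{Recovering the energy from the dissipation}
We first treat the set where $n^\sharp$ is not small. For a bounded time interval $I$, let $I^+$ be its $1$-neighbourhood, and put
\[
\Sigma_\delta(I)=\int_I\!\int\Phi(n^\sharp)\one_{\{|n^\sharp|>\delta\}}\,dx\,dt .
\]

\begin{lemma}\label{spike}
For all $\delta,\eps>0$ there are $C,t_0$ such that, for every bounded interval $I\subset[t_0,\infty)$,
\[
\Sigma_\delta(I)\le\eps\int_{I^+}X\,dt+C\int_{I^+}\cD^\sharp dt .
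\]
\end{lemma}

\begin{proof}
Put $\ell=\delta^2/4$. All balls in this proof are space-time balls, and $(\varphi)_B$ is the mean of $\varphi$ over $B$.

\smallskip
{\bf Step 1.} We claim that there is $\eta\in(0,1)$ with the following property. If $B$ has radius at most $\eta$, if $\beta\le\eta$ on $2B$, and if $(\ee^\sharp)_{2B}\le\ell$ and $(k)_{2B}\le\eta$, then
\begin{equation}\label{loc}
\big(\Phi(n^\sharp)\one_{\{|n^\sharp|>\delta\}}\big)_B\le5^{-4}\eps\ell .
\end{equation}
Otherwise, take counterexamples $B_j$ with $\eta_j\to0$, and rescale them to the unit ball by a translation and a dilation of $(t,x)$. On the ball of radius $2$, the rescaled densities are bounded in $L^\gamma$. The kinetic energy tends to zero in $L^1$, because $\rho|u|^2\le2k+2\beta^2\rho$. The force is multiplied by the radius of $B_j$. It also tends to zero in $L^1$, because $|\rho\nabla\psi-\alpha m|\le C(1+\ee^\sharp)$.

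By Lemma \ref{compact}, a subsequence of the densities converges in $L^\gamma_{\rm loc}$ to some $\rho_\infty$. The limit satisfies $\partial_t\rho_\infty=0$ and $\nabla P(\rho_\infty)=0$, so it is constant. The rescaled functions $n^\sharp$ converge to $\rho_\infty-\br$, and $|\rho_\infty-\br|\le\sqrt\ell=\delta/2$. Hence the left side of \eqref{loc} tends to zero, a contradiction.

\smallskip
{\bf Step 2.} By \eqref{van} and \eqref{comp}, we can choose $t_0$ as follows. First, $\beta\le\eta$ for $t\ge t_0-1$. Second, $(\ee^\sharp)_B<\ell$ for every ball centred in $\{t\ge t_0\}$ with radius in $[\eta/10,\eta]$.

At almost every point of $I\times\R^3$ where $|n^\sharp|>\delta$, the means of $\ee^\sharp$ over small centred balls exceed $\ell$. Take the largest centred ball $B$ of radius less than $\eta/10$ with $(\ee^\sharp)_B=\ell$. Then $(\ee^\sharp)_{10B}\le\ell$. Vitali's lemma selects disjoint balls $B_i$ from this family such that the balls $5B_i$ cover all these points.

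If $(k)_{10B_i}\le\eta$, then by \eqref{loc} the contribution of $5B_i$ to $\Sigma_\delta(I)$ is at most $\eps\ell|B_i|=\eps\iint_{B_i}\ee^\sharp$. These contributions sum to at most $\eps\int_{I^+}X\,dt$.

Every other ball contributes at most $10^4\ell|B_i|$. On such a ball $B_i$, the uncentred maximal function of $k\one_{I^+}$ exceeds $\eta$. By the maximal inequality, these balls have total measure at most $C\eta^{-1}\int_{I^+}\!\int k\,dx\,dt$. This proves the lemma.
\end{proof}

\begin{lemma}\label{obs}
For every $\eps>0$ there are $T,C_\eps,t_0$ such that, for $t\ge t_0$,
\begin{equation}\label{obsineq}
\int_{t+T}^{t+2T}X\,ds\le\eps\int_t^{t+3T}X\,ds+C_\eps\int_t^{t+3T}(\cD^\sharp+Z^2)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1. A weak-type estimate.} For a function $\varphi$ on $\R^4$ put $\cI(\varphi)=\iint\min\{|\varphi|,|\varphi|^2\}$. Then $\cI(\varphi_1+\varphi_2)\le4\cI(\varphi_1)+4\cI(\varphi_2)$. Splitting a function at height $1$ into an $L^2$ part and an $L^1$ part gives two facts.

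First, $\cI(\mathcal K\varphi)\le C\cI(\varphi)$ whenever $\mathcal K$ is convolution in $x$ with a finite measure. Second,
\begin{equation}\label{weak}
\varphi\in L^2(\R^4),\quad\nabla_{t,x}\varphi=\Div_{t,x}\mathbb G\quad\Longrightarrow\quad\iint\min\{1,\varphi^2\}\le C\,\cI(\mathbb G).
\end{equation}
Indeed, $\varphi$ is a sum of double Riesz transforms of the entries of $\mathbb G$. These operators are bounded on $L^2$ and of weak type $(1,1)$ \cite[Chapter II]{Stein}. For the $L^1$ part, use $\iint\min\{1,\varphi^2\}=\int_0^12s\,|\{|\varphi|>s\}|\,ds$, after a mollification which is then removed by Fatou's lemma.

\smallskip
{\bf Step 2. The gradient of $n^\sharp$.} The last equation of \eqref{lin} gives
\begin{equation}\label{psi}
\psi^\sharp=(1-\Delta)^{-1}(n^\sharp-\psi_t^\sharp).
\end{equation}
Let $\mathcal A=P'(\br)-\br(1-\Delta)^{-1}$. Since $P'(\br)>\br$, the Neumann series shows that $\mathcal A^{-1}$ is convolution with a finite measure.

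Let $T\ge4$ and $I=[t+1,t+3T-1]$. Choose a smooth function $\zeta$ of time, supported in $I$, with $0\le\zeta\le1$, $|\zeta'|\le2/T$, and $\zeta=1$ on $[t+T,t+2T]$. By \eqref{lin} and \eqref{psi},
\begin{align*}
\partial_t(\zeta n^\sharp)&=-\dv(\zeta m^\sharp)+\zeta'n^\sharp,\\
\nabla(\zeta n^\sharp)&=\mathcal A^{-1}\Big\{-\partial_t(\zeta m^\sharp)+(\zeta'-\alpha\zeta)m^\sharp-\br\nabla(1-\Delta)^{-1}(\zeta\psi_t^\sharp)\\
&\hspace{4cm}+\zeta(1-S)\big(-\dv\mathbb F+F+\cN(U^\flat)\big)\Big\}.
\end{align*}
Each term on the right has its spatial spectrum in $\{|\xi|\ge\kappa/2\}$. Such a function is the divergence of its convolution with an integrable kernel, namely the one with symbol $-i\xi|\xi|^{-2}(1-\chi(2\xi/\kappa))$. Hence \eqref{weak} applies. With $C$ independent of $T$, we obtain
\begin{equation}\label{w2}
\iint\min\{1,|\zeta n^\sharp|^2\}\le C\big(\cI(\one_Im^\sharp)+\cI(\one_I\mathbb F)+\cI(\one_IF)\big)+C\int_I\big(T^{-2}X+\cD^\sharp+Z^2\big)ds .
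\end{equation}

\smallskip
{\bf Step 3. The nonlinear terms.} Let $0<\delta\le1$, and take $t$ so large that $\beta\le\delta$ on $I$. Abbreviate $\Sigma=\Sigma_\delta(I)$, $\mathcal X=\int_IX\,ds$ and $\mathcal M=\int_I\cD^\sharp ds$.

Where $|n^\sharp|\le1$ we have $|w|^2\le Ck$. Elsewhere $|w|\le k+\rho\le k+C\Phi(n^\sharp)$. Thus
\[
\cI(\one_Iw)+\cI(\one_I\,w\otimes w/\rho)\le C(\mathcal M+\Sigma).
\]
Using the $L^2$ norm on $\{|n^\sharp|\le\delta\}$ and the $L^1$ norm on its complement, we get
\[
\cI(\one_IP(\rho|r))\le C\delta^2\mathcal X+C\Sigma,\qquad\cI(\one_In^\sharp\nabla\psi^\sharp)\le2\delta\mathcal X+\delta^{-1}\Sigma .
\]
The remaining terms in \eqref{FF}, and those in $m^\sharp=w+n^\sharp v$, are bounded by $C|w|+C\delta(|n^\sharp|+|\nabla\psi^\sharp|)$.

On the other hand, $\Phi(n^\sharp)\le2\min\{1,|n^\sharp|^2\}$ where $|n^\sharp|\le\delta$. By \eqref{psi}, $\|\psi^\sharp\|_{H^1}\le\|n^\sharp\|+\|\psi_t^\sharp\|$. Therefore \eqref{w2} gives
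\[
\int_{t+T}^{t+2T}X\,ds\le C(\delta+T^{-2})\mathcal X+C\delta^{-1}\Sigma+C\int_I(\cD^\sharp+Z^2)\,ds,
\]
with $C$ independent of $\delta$ and $T$. Choose $\delta$ and $T$ such that $C(\delta+T^{-2})\le\eps/2$. Then apply Lemma \ref{spike} with $\eps\delta/(2C)$ in place of $\eps$.
\end{proof}

\subsection{The relative energy}

\begin{proposition}\label{high}
If $Y(t)\to0$, then there are $c,C,t_0$ such that
\begin{equation}\label{highineq}
X(t)\le Ce^{-ct}+C\int_{t_0}^te^{-c(t-s)}Z(s)^2\,ds\qquad\text{for }t\ge t_0 .
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1.} Define
\[
\cE=\int\Big(\tfrac12k+H(\rho|r)-n^\sharp\psi^\sharp+\tfrac12|\psi^\sharp|^2+\tfrac12|\nabla\psi^\sharp|^2\Big)dx .
\]
By \eqref{comp}, $X\to0$. Hence \eqref{coer} gives $C_0^{-1}X\le\cE\le C_0X$ for large $t$. The low-frequency part satisfies
\[
r_t+\dv(rv)=0,\qquad v_t+v\cdot\nabla v+\nabla h(r)=\nabla\psi^\flat-\alpha v+R/r,\qquad\psi_t^\flat=\Delta\psi^\flat-\psi^\flat+n^\flat,
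\]
where $R=S\cN(U)-\cN(U^\flat)$. By \eqref{F1}, $\|R\|_{H^2}\le C(X+L_0X^{1/2})+Z$.

We have $\cE-E=E_1+E_2$, where
\begin{align*}
E_1&=\int\big(-m\cdot v+\tfrac12\rho|v|^2-\rho h(r)+P(r)-P(\br)\big)dx,\\
E_2&=\int\big(n\psi^\flat+n^\flat\psi^\sharp-\psi\psi^\flat-\nabla\psi\cdot\nabla\psi^\flat+\tfrac12|\psi^\flat|^2+\tfrac12|\nabla\psi^\flat|^2\big)dx .
\end{align*}
The functions $v$, $|v|^2$, $h(r)$ and $\psi^\flat$ are Lipschitz in time with values in every $H^j$, so they are admissible test functions. The weak formulation gives
\[
E_1'=-\int\Big(w\cdot(v_t+u\cdot\nabla v)+(P(\rho)-P(\br))\dv v+(\rho\nabla\psi-\alpha m)\cdot v+m\cdot\nabla h(r)+n^\sharp h(r)_t\Big)dx .
\]
Insert the equation for $v$ and the identity $h(r)_t=-v\cdot\nabla h(r)-P'(r)\dv v$. This yields
\[
E_1'=\int\Big(\alpha\rho|u|^2-\alpha k-\frac{w\otimes w}\rho:\nabla v-P(\rho|r)\dv v-\frac{w\cdot R}r-w\cdot\nabla\psi^\flat-\rho v\cdot\nabla\psi\Big)dx .
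\]
The two continuity equations and the two heat equations give
\[
E_2'=\int\big(m\cdot\nabla\psi^\flat+rv\cdot\nabla\psi^\sharp+|\psi_t|^2-|\psi_t^\sharp|^2\big)dx .
\]
Adding these, we find
\[
(\cE-E)'=\cD-\cD^\sharp-\int\Big(\frac{w\otimes w}\rho:\nabla v+P(\rho|r)\dv v+n^\sharp v\cdot\nabla\psi^\sharp+\frac{w\cdot R}r\Big)dx .
\]
The last integral is bounded in modulus by $C\beta X+CX^{1/2}\|R\|_{H^2}$. Recall that $\beta$, $X$ and $L_0$ tend to zero. By \eqref{EI}, for each $\eps'>0$, almost every large $s$, and all $t\ge s$,
\begin{equation}\label{rel}
\cE(t)+\int_s^t\cD^\sharp d\tau\le\cE(s)+\int_s^t(\eps'\cE+C_{\eps'}Z^2)\,d\tau .
\end{equation}

\smallskip
{\bf Step 2.} Take $\eps=1/(24C_0^2)$ in Lemma \ref{obs}. This fixes $T$ and $C_1=2C_0C_\eps/T$. Then fix $\eps'$ such that $3T\eps'\le1/2$ and $6C_1T\eps'\le1/4$.

Let $I=[t,t+3T]$ and $\mathcal Z=\int_IZ^2ds$, where $t$ is a large admissible starting time in \eqref{rel}. That inequality gives
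\[
\sup_I\cE\le2\cE(t)+C\mathcal Z,\qquad\cE(t+3T)\le2\cE(s)+C\mathcal Z\quad\text{for a.e. }s\in I .
\]
Average the second bound over $[t+T,t+2T]$, and use \eqref{obsineq} and the first bound. We obtain
\[
\cE(t+3T)\le\tfrac12\cE(t)+C_1\int_I\cD^\sharp ds+C\mathcal Z .
\]
Again by \eqref{rel}, $\int_I\cD^\sharp ds\le(1+6T\eps')\cE(t)-\cE(t+3T)+C\mathcal Z$. Consequently
\[
\cE(t+3T)\le\frac{C_1+3/4}{C_1+1}\,\cE(t)+C\mathcal Z .
\]
Iterate this from a time $t_0$ for which all the times $t_0+3jT$ are admissible. Together with the bound on $\sup_I\cE$, this proves \eqref{highineq}.
\end{proof}

\section{Asymptotic behaviour of the nonlinear system}\label{S5}

\subsection{Convergence to the constant state}

\begin{proposition}\label{conv}
If $E(0)<E_*$ and $\|\nabla\psi(t)\|^2\le3E_*$ for all $t\ge0$, then $Y(t)\to0$.
\end{proposition}

\begin{proof}
By \eqref{well}, $E\ge\frac13\|\nabla\psi\|^2$. Hence \eqref{EI} and \eqref{EY} show that $Y$ is bounded and that $\int_0^\infty\cD\,dt\le E(0)$.

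\smallskip
{\bf Step 1. Proof of \eqref{van}.} Take any $t_j\to\infty$ and $x_j\in\R^3$. Translate the solution by $(t_j,x_j)$ and restrict it to $(-1,2)\times\R^3$. The translates satisfy $\rho_j|u_j|^2\to0$ in $L^1$ and $\partial_t\psi_j\to0$ in $L^2$. By the last equation of \eqref{lin}, $\psi_j$ is bounded in $L^2_tH^2_x$.

By the Aubin--Lions lemma, a subsequence of $\psi_j$ converges in $L^2_tH^1_{\rm loc}$ and in $C_tL^2_{\rm loc}$ to a time-independent function $\psi_\infty$. In particular $\psi_j(0)\rightharpoonup\psi_\infty$ in $H^1$. The forces $\rho_j\nabla\psi_j-\alpha m_j$ are bounded in $L^1_{\rm loc}$. By Lemma \ref{compact}, a further subsequence satisfies $\rho_j\to\rho_\infty$ in $L^\gamma_{\rm loc}$.

Since $\gamma\ge2$, we can pass to the limit in all terms of \eqref{sys}, and $[\rho_\infty,\psi_\infty]$ is a steady state. We have $\|\nabla\psi_\infty\|^2\le3E_*$, and Lemma \ref{lsc} gives $J(\psi_\infty)\le E(0)<E_*$. By Proposition \ref{liouville}, the limit is $[\br,0]$. Thus the translates of $\ee$ tend to zero in $L^1((0,1)\times B(0,1))$ along the subsequence. This proves \eqref{van}.

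\smallskip
{\bf Step 2. No energy remains at infinity.} Fix $\kappa\le\kappa_0$. By \eqref{duh} and \eqref{NY},
\[
\limsup_{t\to\infty}L_0(t)\le C\int_0^\infty\big(\min\{\kappa^{5/2},s^{-5/4}\}+\kappa^{3/2}e^{-cs}\big)ds\le C\kappa^{1/2},
\]
with $C$ independent of $\kappa$. By \eqref{comp} and \eqref{moser}, $X$ is bounded, $\cD^\sharp$ is integrable near infinity, and $Z\to0$. Lemma \ref{obs} then shows that, for each $\eps$, the mean of $X$ over $[t+T,t+2T]$ is at most $C\eps$ for large $t$. So the essential lower limit of $X$ at infinity is zero.

By \eqref{comp}, the essential lower limit of $Y$ is at most $C\kappa$. Since $\kappa$ is arbitrary, it is zero. Now \eqref{EI} and \eqref{EY} give $E(t)\to0$. Hence $\|\nabla\psi(t)\|\to0$, and \eqref{EY} yields $Y(t)\to0$.
\end{proof}

\subsection{Decay rates}
From now on we take $\kappa=\kappa_0$.

\begin{proposition}\label{rates}
Suppose that $Y(t)\to0$ and $U_0\in L^1$. Then, for all $j,N\ge0$ and large $t$,
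\[
L_j(t)\le C_jt^{-\frac34-\frac j2},\qquad X(t)\le C_Nt^{-N}.
\]
Moreover, for $t\ge0$ and $|\xi|\le1$,
\begin{equation}\label{Ndecay}
|\hat\cN(t,\xi)|\le C_N(1+t)^{-2}(1+t|\xi|^2)^{-N}.
\end{equation}
\end{proposition}

\begin{proof}
Condition \eqref{van} holds, so Section \ref{S4} applies. By \eqref{duh} and \eqref{NY},
\[
L_0(t)\le C(1+t)^{-3/4}+C\int_0^t(1+t-s)^{-5/4}Y(s)\,ds .
\]
By \eqref{moser} and \eqref{comp}, $Z\le CL_0^2\le CY$. Put $M(t)=\sup_{s\le t}(1+s)^{3/4}Y(s)^{1/2}$. For each $\eps>0$ there is $t_\eps$ such that $Y(s)\le\eps M(t)(1+s)^{-3/4}$ for $t_\eps\le s\le t$. Insert this in the bound for $L_0$ and in \eqref{highineq}, and use \eqref{comp}. We obtain $M(t)\le C_\eps+C\eps M(t)$. Thus $Y(t)\le C(1+t)^{-3/2}$, which gives the bound for $L_0$.

Assume the bound for $L_j$. Then $Z\le CL_0L_j\le Ct^{-(3+j)/2}$, and \eqref{highineq} gives
\begin{equation}\label{Xj}
X(t)^{1/2}\le Ct^{-(3+j)/2}.
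\end{equation}
By \eqref{F1} and \eqref{moser}, for $|\xi|\le1$ and large $t$,
\begin{equation}\label{Nj}
|\xi|^j|\hat\cN(t,\xi)|\le C\big(L_0L_{j+1}+X+L_0X^{1/2}\big).
\end{equation}
Since $L_{j+1}\le L_j$, the right side is $O(t^{-(3+j)/2})$. Multiply \eqref{duh} by $|\xi|^{j+1}$. Using \eqref{NY} on $[0,t/2]$ and \eqref{Nj} on $[t/2,t]$, we get
\[
L_{j+1}(t)\le Ct^{-\frac54-\frac j2}+Ct^{-\frac74-\frac j2}\int_0^{t/2}Y\,ds+Ct^{-\frac32-\frac j2}\int_{t/2}^t(1+t-s)^{-\frac74}ds\le Ct^{-\frac54-\frac j2}.
\]
This completes the induction. Now \eqref{Xj} holds for every $j$, and the right side of \eqref{Nj} is $O(t^{-2-j/2})$. Together with \eqref{NY} for bounded times, this proves \eqref{Ndecay}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
We saw in Section \ref{S2} that \eqref{max} is equivalent to $E_*=\infty$. In that case the hypotheses of Proposition \ref{conv} always hold, which proves (i).

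Suppose that $E(0)<E_*<\infty$. By \eqref{EI} and \eqref{well}, the continuous function $\|\nabla\psi(t)\|^2$ never takes the value $3E_*$. If it starts below this value, Proposition \ref{conv} applies. If it starts above, then $Y(t)>3E_*$ for all $t$. The steady state in (ii) is given by Lemma \ref{ground}. \qed

\subsection{Proof of Theorem \ref{T2}}
Take $r=\br+n^\flat$ and $v=m^\flat/r$. Then \eqref{rough} follows from Proposition \ref{rates}. Since $\hat\cN(s,0)=\int n\nabla\psi\,dx$, \eqref{Ndecay} shows that $\mathbf p$ is well defined. Moreover,
\[
\widehat{\rho^*}=e^{-\sigma|\xi|^2t}(\hat n_0-i\xi\cdot\mathbf p).
\]

Put $\xi=z/\sqrt t$. Call a function of $(t,z)$ \emph{negligible} if it tends to zero for each $z$ as $t\to\infty$ and, for every $N$, is bounded by $C_N(1+|z|)^{-N}$ for $t\ge1$. We claim that
\begin{equation}\label{negl}
\sqrt t\,\big(\chi(\xi/\kappa_0)\theta-\widehat{\rho^*}\big)\quad\text{is negligible.}
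\end{equation}
The function $\sqrt t\,(1-\chi(\xi/\kappa_0))\widehat{\rho^*}$ is negligible, since it is supported in $\{|z|\ge\kappa_0\sqrt t/2\}$. It remains to examine the formula for $\theta$ in Lemma \ref{spec}, for $|\xi|\le\kappa_0$.

We have $|e^{\lambda t}-e^{-\sigma|z|^2}|\le Ct^{-1}|z|^4e^{-\sigma|z|^2/2}$, and $\hat U_0$ is bounded and continuous. So, up to a negligible error after multiplication by $\sqrt t$, the first term of $\theta$ equals
\[
e^{-\sigma|z|^2}\Big(\hat n_0(\xi)-\frac{i\xi}\alpha\cdot\hat m_0(0)\Big).
\]
Multiply the integral term of $\theta$ by $\sqrt t$. By \eqref{Ndecay}, its part over $[t/2,t]$ is $O(t^{-1}(1+|z|)^{-N})$. Its part over $[0,t/2]$ is bounded by $C|z|e^{-c|z|^2}$, and by dominated convergence it tends to
\[
-\frac{iz}\alpha\cdot e^{-\sigma|z|^2}\int_0^\infty\hat\cN(s,0)\,ds .
\]
This proves \eqref{negl}.

By \eqref{Ndecay}, we also have $|\mathbf d|\le C_Nt^{-2}(1+|z|)^{-N}$ for $|\xi|\le\kappa_0$. Lemma \ref{spec} therefore shows that
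\[
\sqrt t\,(\widehat{n^\flat}-\widehat{\rho^*}),\qquad\sqrt t\,(\widehat{\psi^\flat}-\widehat{\rho^*}),\qquad t\,(\widehat{m^\flat}+i\sigma\xi\widehat{\rho^*})
\]
are negligible. The Hausdorff--Young inequality and dominated convergence in $z$ give
\[
\|[n^\flat-\rho^*,\psi^\flat-\rho^*]\|_{L^q}+t^{\frac12}\|m^\flat+\sigma\nabla\rho^*\|_{L^q}=o(t^{-2+\frac3{2q}}),\qquad2\le q\le\infty .
\]
In particular,
\[
\|v-m^\flat/\br\|_{L^q}\le C\|n^\flat\|_{L^\infty}\|m^\flat\|_{L^q}=O(t^{-\frac72+\frac3{2q}}).
\]
The heat equation for $\psi^\sharp$ gives
\[
\|\psi^\sharp(t)\|_{L^2\cap L^\infty}\le C\|\psi^\sharp(t-1)\|+C\sup_{t-1\le s\le t}\|n^\sharp(s)\|=O(t^{-N}).
\]
These three estimates prove \eqref{smooth}.

Finally, suppose that a H\"older seminorm of $[\rho,u]$ grows at most polynomially. Interpolating it with \eqref{rough} gives $\|\rho-r\|_{L^\infty}=O(t^{-N})$ for every $N$. Hence $\rho\ge\br/2$ for large $t$, and \eqref{rough} gives $\|u-v\|=O(t^{-N})$. The same interpolation then bounds $u-v$ in $L^\infty$. So $[r,v]$ may be replaced by $[\rho,u]$ in \eqref{smooth}. \qed

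\end{document}
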